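# A short proof of global well-posedness and decay for the Navier–Stokes–Poisson system in critical $L^p$ spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shou and Song proved that the compressible Navier–Stokes–Poisson system is globally well posed for small data in critical $L^p$ Besov spaces, $1\le p<2d$, with no $L^2$ assumption on low frequencies. They also obtained decay rates. We give a short proof of both theorems from textbook product, heat and transport estimates. One convolution identity replaces the analysis of the Green matrix and treats all frequencies at once. One contraction in Eulerian variables gives local existence and uniqueness for every $p\in[1,2d)$. The decay rates follow from a one-line recursion.

## 1. Introduction

Let $d\ge2$ and consider, in $\mathbb R^d$,
$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)=\operatorname{div}S_\rho u-\nabla P(\rho)+\kappa\rho\nabla\phi,\\
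\Delta\phi=\rho-\rho^*,
\end{cases}\tag{1.1}
$$
where $S_\rho u=\mu_1(\rho)(\nabla u+\nabla u^{\mathsf T})+\mu_2(\rho)(\operatorname{div}u)\,\mathrm{Id}$. The functions $P,\mu_1,\mu_2$ are smooth, and
$$
\kappa>0,\quad \rho^*>0,\quad P'(\rho^*)>0,\quad \mu_1(\rho^*)>0,\quad (2\mu_1+\mu_2)(\rho^*)>0 .
$$
The viscosity conditions of [SS] imply the last two.

Fix $1\le p<2d$ and put
$$
n=\frac dp,\qquad \sigma_0=-\min\Big\{\frac dp,\frac d{p'}\Big\},\qquad B^s=\dot B^s_{p,1},\qquad B^s_\infty=\dot B^s_{p,\infty},\qquad \|\cdot\|_s=\|\cdot\|_{B^s}.
$$
The assumptions on $d$ and $p$ say exactly that $n-1>\sigma_0$. Write
$$
a=\rho-\rho^*,\qquad E=\nabla\phi=\nabla\Delta^{-1}a .
$$
A *solution on $[0,T]$* is a distributional solution of (1.1) with
$$
a\in C([0,T];B^{n-2}\cap B^n),\qquad u\in C([0,T];B^{n-1})\cap L^1(0,T;B^{n+1}).
$$

**Theorem 1** ([SS, Theorem 1.1]). *There are $\varepsilon_0,C>0$ such that, if*
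$$
\varepsilon:=\|a_0\|_{B^{n-2}\cap B^n}+\|u_0\|_{n-1}\le\varepsilon_0,
$$
*then (1.1) has a unique global solution with data $(\rho^*+a_0,u_0)$. On $\mathbb R_+$ it satisfies*
$$
\|a\|_{\widetilde L^\infty(B^{n-2}\cap B^n)\cap L^1B^n}+\|u\|_{\widetilde L^\infty B^{n-1}\cap L^1B^{n+1}}\le C\varepsilon .
$$

**Theorem 2** ([SS, Theorem 1.2]). *Let $\sigma_0-1\le\sigma_1<n-1$. Suppose in addition that the low-frequency part of $((-\Delta)^{-1/2}a_0,\rho_0u_0)$ belongs to $B^{\sigma_1}_\infty$; it need not be small. Then, for all $t>0$,*
$$
\begin{aligned}
\|a(t)\|_\sigma&\le C t^{-(\sigma-\sigma_1+1)/2}, &&\sigma_1-1<\sigma\le n,\\
\|\rho u(t)\|_\sigma&\le C t^{-(\sigma-\sigma_1)/2}, &&\sigma_1<\sigma\le n,\\
\|u(t)\|_\sigma&\le C t^{-(\sigma-\sigma_1)/2}, &&\max\{\sigma_0,\sigma_1\}<\sigma\le n+1,
\end{aligned}
$$
*with $C$ independent of $t$.*

In [SS] the last range is printed with "min". Their proof treats the range with "max", and the printed version is false in general (Remark 9).

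### Previous work

Global solutions in critical spaces were constructed by Hao and Li [HL] for $p=2$, $d\ge3$. Chikami and Danchin [CD] treated $d\geq 2$ and a restricted range of $p$, with an $L^2$ condition on low frequencies. Shou and Song [SS] observed that the Poisson term makes low frequencies obey heat-like $L^p$ bounds, and removed both restrictions. Theirs is the only proof of Theorems 1 and 2 that I know. It has four parts:

1. Pointwise bounds on all derivatives of the Green matrix, in four frequency regions.
2. A separate high-frequency estimate, using an effective velocity and a large frequency threshold.
3. Local well-posedness. For $p>1$ this is deduced from a theorem of Chikami and Ogawa [CO]. For $p=1$ a separate argument is sketched, with a logarithmic variant when $d=2$.
4. For the decay, a low-frequency bound followed by low- and high-frequency energy estimates with weights $t^M$.

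Even without the Poisson term, the known proof of uniqueness for $d<p<2d$ uses Lagrangian coordinates [D1]. The usual Eulerian contraction requires $d\ge3$ and $p<d$. See [D2, §3] and, for a recent account, [DLLY].

### What is new

The contribution is the proof. It uses no result from [SS] and no well-posedness theorem for a nonlinear system.

* **One linear estimate replaces parts 1 and 2.** In the unknowns $(E,u-E)$, the frequency enters a single entry of a $2\times2$ matrix. The relevant row $K$ of its exponential therefore satisfies $\partial_rK=-K_2*K$, where $r=|\xi|^2$ and the convolution is in time. An elementary bound on $K$ then bounds all its derivatives. The proof of Theorem 1 never splits the solution into low and high frequencies.
* **One Eulerian contraction replaces part 3.** The product that obstructs the usual argument disappears when the difference of two densities is written as the divergence of the difference of their electric fields. All $d\ge2$ and $1\le p<2d$ are treated together.
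* **A recursion replaces the $t^M$-weighted estimates of part 4.** It combines one smoothing bound with one interpolation inequality.

Several ideas are borrowed. The unknown $u-E$ is the effective velocity of Hoff [Ho] and Haspot [Ha], used here at all frequencies. Obtaining decay from a bounded low-order norm and interpolation follows [GW, XX]; see [Sh] for this system. Propagating that norm through the momentum equation follows [SS]. Weighted bounds on $tu$ appear in [DX], and the variable $\tilde u$ of Lemma 7 appears in [GSY].

## 2. Notation and standard tools

Rescaling density, time and space changes only $\kappa$, the constitutive functions and the constants. We may therefore assume
$$
\rho^*=P'(1)=2\mu_1(1)+\mu_2(1)=1 .
$$
Let $\mathcal Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathcal P=\mathrm{Id}-\mathcal Q$. Let $\bar S$ be $S_\rho$ at $\rho=1$, and put
$$
\mathcal A=\operatorname{div}\bar S=\mu_1(1)\Delta\mathcal P+\Delta\mathcal Q .
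$$
Our convention is $\operatorname{div}(v\otimes z)=z\operatorname{div}v+v\cdot\nabla z$. Since $E$ is a gradient and $\operatorname{div}E=a$,
$$
\mathcal AE=\nabla a,\qquad \rho E=E+\operatorname{div}\Sigma,\quad\text{where }\ \Sigma=E\otimes E-\tfrac12|E|^2\mathrm{Id}.\tag{2.1}
$$

Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood–Paley blocks. Besov spaces are realized in $\mathcal S'_h$, as in [BCD], with
$$
\|f\|_s=\sum_j2^{js}\|\Delta_jf\|_{L^p},\qquad \|f\|_{\widetilde L^\infty B^s}=\sum_j2^{js}\|\Delta_jf\|_{L^\infty_tL^p_x}.
$$
For $B^s_\infty$ the sum is replaced by a supremum. Time norms are taken over $[0,T]$, and constants in $\lesssim$ do not depend on $T$.

We use the following facts; see [BCD, Chapters 2–3] or [D2, §2].

**Multipliers and interpolation.** A smooth homogeneous multiplier of degree $k$ has norm $\lesssim2^{jk}$ on the $j$-th block in $L^p$, including for $p=1$. In particular $\|E\|_{s+1}\approx\|a\|_s$. We have $B^n\hookrightarrow L^\infty$, and for $s\ne s'$ and $0<\theta<1$,
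$$
\|f\|_{(1-\theta)s+\theta s'}\lesssim\|f\|_{B^s_\infty}^{1-\theta}\|f\|_{B^{s'}_\infty}^\theta .
$$
Thus $L^\infty B^{n-1}\cap L^1B^{n+1}\hookrightarrow L^2B^n$.

**Products and composition.** Let $Z=B^s$ with $\sigma_0<s\le n$, or $Z=B^s_\infty$ with $\sigma_0\le s<n$. If $h$ is smooth near $0$ and $a,b$ are small in $B^n$, then
$$
\|fg\|_Z\lesssim\|f\|_n\|g\|_Z,\qquad \|h(a)-h(b)\|_Z\lesssim\|a-b\|_Z .\tag{2.2}
$$
The second bound follows from the first, the mean value formula and the composition estimate in $B^n$, so the required smallness does not depend on $Z$. Both bounds also hold in the corresponding $\widetilde L^\infty$ norms. Theorem 1 uses only $Z=B^{n-1}$ and $Z=B^n$.

**Heat flow.** We have $\|\Delta_je^{t\mathcal A}f\|_{L^p}\lesssim e^{-c4^jt}\|\Delta_jf\|_{L^p}$. Hence, with $\mathcal JF(t)=\int_0^te^{(t-\tau)\mathcal A}F(\tau)\,d\tau$,
$$
\begin{aligned}
\|e^{t\mathcal A}z_0+\mathcal JF\|_{\widetilde L^\infty B^s\cap L^1B^{s+2}}&\lesssim\|z_0\|_s+\|F\|_{L^1B^s},\\
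\|\mathcal JF\|_{\widetilde L^\infty B^{s+2}}&\lesssim\|F\|_{\widetilde L^\infty B^s}.
\end{aligned}\tag{2.3}
$$

**Transport.** Let $v\in L^\infty B^{n-1}\cap L^1B^{n+1}$, $s\in\{n-1,n\}$ and $\lambda\in\{0,1\}$. For $b_0\in B^s$ and $h\in L^1B^s$, the equation
$$
\partial_tb+\operatorname{div}(bv)+\lambda b=h,\qquad b(0)=b_0,
$$
has a unique solution in $C([0,T];B^s)$. The $L^p$ estimate and the usual commutator bound (see the proof of [D2, Theorem 2.2]) give
$$
\|\Delta_jb(t)\|_{L^p}\le e^{-\lambda t}\|\Delta_jb_0\|_{L^p}+\int_0^te^{-\lambda(t-\tau)}\big(\|\Delta_jh\|_{L^p}+r_j\big)\,d\tau,
$$
where $\sum_j2^{js}r_j\lesssim\|v\|_{n+1}\|b\|_s$. If $\|v\|_{L^1B^{n+1}}$ is small, summing over $j$ and absorbing the $r_j$ yields
$$
\|b\|_{\widetilde L^\infty B^s}+\lambda\|b\|_{L^1B^s}\lesssim\|b_0\|_s+\|h\|_{L^1B^s}.\tag{2.4}
$$
For $\lambda=1$ and $h=h_1+h_2$ it also yields
$$
\|b\|_{\widetilde L^\infty B^s}\lesssim\|b_0\|_s+\|h_1\|_{L^1B^s}+\|h_2\|_{\widetilde L^\infty B^s}.\tag{2.5}
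$$

## 3. The linear estimate

By (2.1), the linearized system is
$$
\partial_tE+\mathcal Qu=f,\qquad \partial_tu-\mathcal A(u-E)-\kappa E=g,\qquad E=\mathcal QE .\tag{3.1}
$$
We show that $w=u-E$ has the maximal regularity of the heat equation at every frequency.

**Lemma 3.** *Let $(E,u)\in C([0,T];B^{n-1})$ solve (3.1). Put $A_j=\|\Delta_j(E,u)(0)\|_{L^p}$ and $F_j(t)=\|\Delta_j(f,g)(t)\|_{L^p}$. Then, uniformly in $j\in\mathbb Z$,*
$$
\|\Delta_j(E,u)\|_{L^\infty L^p}+4^j\|\Delta_jw\|_{L^1L^p}\lesssim A_j+\|F_j\|_{L^1},\tag{3.2}
$$
$$
4^j\|t\Delta_jw\|_{L^\infty L^p}\lesssim A_j+\|F_j\|_{L^1}+\|tF_j\|_{L^\infty}.\tag{3.3}
$$

Estimate (3.3) is needed only for Theorem 2.

*Proof.* The field $\mathcal Pw$ solves $(\partial_t-\mathcal A)\mathcal Pw=\mathcal Pg$. The other unknowns satisfy
$$
\partial_t\binom{E}{\mathcal Qw}=M(-\Delta)\binom{E}{\mathcal Qw}+\binom{f}{\mathcal Qg-f},\qquad 
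M(r)=\begin{pmatrix}-1&-1\\1+\kappa&1-r\end{pmatrix}.
$$
Let $K(t,r)=(K_1,K_2)$ be the second row of $e^{tM(r)}$, for $r>0$. For functions of $t\geq 0$, define
$$
[h]_r=\|(1+rt)h\|_{L^\infty(\mathbb R_+)}+r\|h\|_{L^1(\mathbb R_+)} .
$$
Let $*$ denote convolution in time. Since $1+rt\le(1+r(t-\tau))+(1+r\tau)$, Young's inequality gives
$$
r\,[h*k]_r\le[h]_r[k]_r .\tag{3.4}
$$

*Step 1: $[K]_r\lesssim1$.* The matrix $M$ has trace $-r$ and determinant $r+\kappa$. Hence $e^{tM}=y'\,\mathrm{Id}+y\,(M+r\,\mathrm{Id})$ and $K=((1+\kappa)y,\ y+y')$, where
$$
y''+ry'+(r+\kappa)y=0,\qquad y(0)=0,\quad y'(0)=1 .
$$

If $r+\kappa-r^2/4=\omega^2$ with $\omega>0$, then $y=e^{-rt/2}\sin(\omega t)/\omega$. Both $(\omega+r/2)|y|$ and $|y'|$ are at most $(1+rt/2)e^{-rt/2}$, and $\omega+r/2\ge\sqrt\kappa$. This is where $\kappa>0$ is essential.

Otherwise $r>4$, and the characteristic roots $-\alpha,-\beta$ satisfy $r/2\le\beta\le r$ and $1\le\alpha=(r+\kappa)/\beta\le2+\kappa$. Then
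$$
0\le y=\int_0^te^{-\alpha(t-\tau)-\beta\tau}\,d\tau\le\frac4re^{-t},\qquad y'=e^{-\beta t}-\alpha y .
$$

In both cases $|K|\lesssim e^{-rt/4}+(1+r)^{-1}e^{-t}$, so $[K]_r\lesssim1$ uniformly in $r$.

*Step 2: derivatives.* We have $M'(r)=-\operatorname{diag}(0,1)$. The second row of Duhamel's formula $\partial_re^{tM}=\int_0^te^{(t-\tau)M}M'e^{\tau M}d\tau$ therefore reads
$$
\partial_rK=-K_2*K .
$$
By induction, $\partial_r^lK=(-1)^l\,l!\,K_2^{*l}*K$. Step 1 and (3.4) now give
$$
[r^l\partial_r^lK]_r\le l!\,C^{l+1}\qquad(r>0,\ l\ge0).\tag{3.5}
$$

*Step 3: passage to $L^p$.* Take $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ equal to $1$ on the support of the symbol of $\Delta_0$. Integration by parts gives $\|\mathcal F^{-1}h\|_{L^1}\lesssim\|h\|_{W^{d+1,1}}$. Apply this to $h(\xi)=\psi(\xi)K(t,4^j|\xi|^2)$ and rescale. The $L^p$ operator norm of $K(t,-\Delta)$ on the $j$-th block is then at most a constant times
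$$
k_j(t):=e^{-c4^jt}+\sum_{l=0}^{d+1}\int_{\operatorname{supp}\psi}\big|(r^l\partial_r^lK)(t,4^j|\xi|^2)\big|\,d\xi .
$$
The first term is included to cover $\mathcal Pw$. By (3.5), $[k_j]_{4^j}\lesssim1$, and by Duhamel's formula
$$
\|\Delta_jw(t)\|_{L^p}\lesssim k_j(t)A_j+(k_j*F_j)(t).
$$
Young's inequality bounds $\|\Delta_jw\|_{L^\infty L^p}+4^j\|\Delta_jw\|_{L^1L^p}$ by the right side of (3.2). The bound on $E$, and hence on $u=w+E$, follows by integrating $\partial_tE+E=f-\mathcal Qw$. Finally, (3.3) follows from $t(k_j*F_j)=(tk_j)*F_j+k_j*(tF_j)$. ∎

## 4. The a priori bound

We first rewrite the momentum equation. For later use we allow a transport velocity $v$ different from $u$. Suppose that $\partial_t\rho+\operatorname{div}(\rho v)=0$ and that $a$ is small in $B^n$. Then
$$
\partial_t(\rho u)+\operatorname{div}(\rho v\otimes u)=\operatorname{div}S_\rho u-\nabla P(\rho)+\kappa\rho E\tag{4.1}
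$$
is equivalent to
$$
\partial_tu-\mathcal Au=Lu+H,\tag{4.2}
$$
where
$$
Lz=\frac1\rho\operatorname{div}\big((S_\rho-\bar S)z\big)-\frac a\rho\mathcal Az-v\cdot\nabla z,\qquad H=\kappa E-\frac{P'(\rho)}\rho\nabla a .
$$
The Leibniz and chain rules used here are valid in our class. Indeed $\partial_t\rho\in L^2B^{n-1}$ and $u,v\in L^2B^n$, and each equation puts its own time derivative in $L^1B^{n-1}$. All products are thus covered by (2.2), and the rules follow by truncating frequencies.

By (2.2),
$$
\|Lz\|_{n-1}\lesssim(\|a\|_n+\|v\|_{n-1})\|z\|_{n+1},\qquad \|H\|_{n-1}\lesssim\|E\|_{n-1}+\|a\|_n,\tag{4.3}
$$
and likewise in $\widetilde L^\infty$ norms. Define
$$
N(t)=\|(E,u)(t)\|_{n-1}+\|a(t)\|_n,\qquad D(t)=\|u(t)\|_{n+1}+\|a(t)\|_n,
$$
$$
X(T)=\|(E,u)\|_{\widetilde L^\infty B^{n-1}}+\|a\|_{\widetilde L^\infty B^n}+\int_0^TD\,dt .
$$
Then $N(0)\approx\varepsilon$, and the bound in Theorem 1 is $X(\infty)\lesssim N(0)$.

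**Proposition 4.** *There are $\varepsilon_1>0$ and $C_0\ge1$ such that every solution on $[0,T]$ with $X(T)\le\varepsilon_1$ satisfies $X(T)\le C_0N(0)$.*

*Proof.* Take $v=u$. The pair $(E,u)$ solves (3.1) with
$$
f=-\mathcal Q(au),\qquad g=Lu+\Big(1-\frac{P'(\rho)}\rho\Big)\nabla a .\tag{4.4}
$$
By (2.2) and (4.3), $\|(f,g)\|_{n-1}\lesssim ND$. Summing (3.2) with weights $2^{j(n-1)}$ gives
$$
\|(E,u)\|_{\widetilde L^\infty B^{n-1}}+\|w\|_{L^1B^{n+1}}\lesssim N(0)+X^2 .
$$
Since $\operatorname{div}u=\operatorname{div}w+a$, the mass equation is
$$
\partial_ta+\operatorname{div}(au)+a=-\operatorname{div}w .\tag{4.5}
$$
Thus (2.4) gives $\|a\|_{\widetilde L^\infty B^n\cap L^1B^n}\lesssim N(0)+X^2$. Finally, $\|u\|_{n+1}\lesssim\|w\|_{n+1}+\|a\|_n$. Hence $X\lesssim N(0)+X^2$, and the last term is absorbed. ∎

## 5. Existence and uniqueness

The transport equation loses one derivative, so the difference $\delta a$ of two densities is controlled only in $B^{n-1}$. The difference of the momentum equations contains $\delta a\,\partial_tu$. This is a product of two elements of $B^{n-1}$, which is not covered by (2.2). We avoid it by the identity
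$$
\delta a\;u=\operatorname{div}(\delta E\otimes u)-\delta E\cdot\nabla u .\tag{5.1}
$$
The last term will become part of the unknown. In the other term, $\partial_tu$ meets only $\delta E\in B^n$.

**Proposition 5.** *There are $\eta_0,T_0\in(0,1]$ and $C_1\ge1$ with the following property. If $T\le T_0$ and $C_1N(0)\le\eta\le\eta_0$, then (1.1) has exactly one solution on $[0,T]$ whose velocity lies in*
$$
\mathcal B=\{v:\ \|v\|_{L^\infty B^{n-1}}+\|v\|_{L^1B^{n+1}}\le\eta\}.
$$
*This solution satisfies $X(T)\lesssim\eta$.*

*Proof.* Give $\mathcal B$ the metric of $L^1B^n$. It is complete by Fatou's lemma.

*Step 1: the map.* Given $v\in\mathcal B$, solve $\partial_ta+\operatorname{div}(av)=-\operatorname{div}v$ with datum $a_0$. Put $\rho=1+a$ and $m=\rho v$. Then $E=\nabla\Delta^{-1}a$ equals $E_0-\int_0^t\mathcal Qm\,d\tau$. Both $a\in B^n$ and $E\in B^{n-1}$ are continuous in time. By (2.4) and (2.2),
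$$
\|a\|_{\widetilde L^\infty B^n}+\|m\|_{L^\infty B^{n-1}\cap L^2B^n}+\|E\|_{\widetilde L^\infty B^{n-1}}\lesssim\eta .\tag{5.2}
$$

Next solve the linear equation (4.2) with datum $u_0$. With $u=e^{t\mathcal A}u_0+\mathcal JF$, it becomes
$$
(\mathrm{Id}-L\mathcal J)F=H+Le^{t\mathcal A}u_0 .
$$
By (2.3) and (4.3), $L\mathcal J$ has norm $O(\eta)$ on $L^1B^{n-1}$. For small $\eta_0$, a Neumann series gives a unique solution $u\in C([0,T];B^{n-1})\cap L^1B^{n+1}$. If $C_1$ is large and $T_0$ is small, then
$$
\|u\|_{\widetilde L^\infty B^{n-1}}+\|u\|_{L^1B^{n+1}}+\|\partial_tu\|_{L^1B^{n-1}}\le C(N(0)+T\eta)\le\eta .\tag{5.3}
$$
So $\Phi(v)=u$ maps $\mathcal B$ into itself. Its fixed points correspond exactly to the solutions of (1.1) with velocity in $\mathcal B$.

*Step 2: contraction.* Take $v_1,v_2\in\mathcal B$, and write $\delta q=q_1-q_2$ for each associated quantity $q$. Put
$$
V=\|\delta v\|_{L^1B^n},\qquad U=\|\delta u\|_{L^1B^n}.
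$$
We have $\delta m=\rho_1\delta v+\delta a\,v_2$, so
$$
\partial_t\delta a+\operatorname{div}(\delta a\,v_2)=-\operatorname{div}(\rho_1\delta v).
$$
By (2.4) with $s=n-1$,
$$
\|\delta E\|_{L^\infty B^n}\approx\|\delta a\|_{L^\infty B^{n-1}}\lesssim V .\tag{5.4}
$$

Define
$$
z=\rho_1\delta u-\delta E\cdot\nabla u_2 .
$$
Since $B^n$ is an algebra, (5.2)–(5.4) give
$$
\|z-\delta u\|_{L^1B^n}\lesssim\eta(U+V).\tag{5.5}
$$
By (5.1), $\delta(\rho u)=z+\operatorname{div}(\delta E\otimes u_2)$. In particular, each $\Delta_jz$ is continuous in $L^p$ and vanishes at $t=0$.

Subtract the two equations (4.1), and use (2.1) and $\partial_t\delta E+\delta m=\mathcal P\delta m$. This gives
$$
\partial_tz-\mathcal Az=\operatorname{div}G+\kappa\,\delta E,
$$
where
$$
\begin{aligned}
G={}&-(\mathcal P\delta m)\otimes u_2-\delta E\otimes\partial_tu_2-m_1\otimes\delta u\\
&+(S_{\rho_1}-\bar S)\delta u+(S_{\rho_1}-S_{\rho_2})u_2\\
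&+\bar S(\delta u-z)+\kappa\,\delta\Sigma-\delta P\,\mathrm{Id}.
\end{aligned}
$$
We estimate $G$ in $L^1B^{n-1}$. For the first two lines, (2.2) and (5.2)–(5.4) give the following bounds, up to constants.

| Term | Spaces of the two factors | Bound |
|---|---|---|
| $\mathcal P(\rho_1\delta v)\otimes u_2$ | $L^1B^n\times L^\infty B^{n-1}$ | $\eta V$ |
| $\mathcal P(\delta a\,v_2)\otimes u_2$ | $L^2B^{n-1}\times L^2B^n$ | $\eta^2V$ |
| $\delta E\otimes\partial_tu_2$ | $L^\infty B^n\times L^1B^{n-1}$ | $\eta V$ |
| $m_1\otimes\delta u$ | $L^\infty B^{n-1}\times L^1B^n$ | $\eta U$ |
| $(S_{\rho_1}-\bar S)\delta u$ | $L^\infty B^n\times L^1B^{n-1}$ | $\eta U$ |
| $(S_{\rho_1}-S_{\rho_2})u_2$ | $L^\infty B^{n-1}\times L^1B^n$ | $\eta V$ |

The term $\bar S(\delta u-z)$ is controlled by (5.5). Also $\|(\delta\Sigma,\delta P)\|_{L^\infty B^{n-1}}\lesssim V$, by (2.2), (5.2) and (5.4).

Apply (2.3) with $s=n-2$ to $\operatorname{div}G$, and with $s=n$ to $\delta E$. We obtain
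$$
\|z\|_{L^1B^n}\lesssim\|G\|_{L^1B^{n-1}}+T\|\delta E\|_{L^1B^n}\lesssim\eta(U+V)+TV .
$$
With (5.5), this gives $U\lesssim\eta(U+V)+TV$. Hence $U\le V/2$ if $\eta_0$ and $T_0$ are small, and $\Phi$ has a unique fixed point. The bound on $X(T)$ follows from (5.2) and (5.3). ∎

**Proof of Theorem 1.** Suppose that a solution exists on $[0,kT_0]$ with $X(kT_0)\le C_0N(0)$; this is trivial for $k=0$. If $\varepsilon_0$ is small, Proposition 5 applies at time $kT_0$ with $\eta=C_1C_0N(0)$. It extends the solution to $[0,(k+1)T_0]$, with $X((k+1)T_0)\le C_2N(0)$ and $C_2$ independent of $k$.

For small $\varepsilon_0$ we have $C_2N(0)\le\varepsilon_1$, so Proposition 4 restores the bound $C_0N(0)$. By induction the solution is global, and $X(\infty)\le C_0N(0)$.

Suppose that another solution on $[0,T]$ agrees with this one up to a time $t_0\in[0,T)$. For small $\varepsilon_0$ we have $C_1N(t_0)\le\eta_0/2$. By continuity in $B^{n-1}$ and integrability in $B^{n+1}$, both velocities lie in the ball of radius $\eta_0$ on a short interval starting at $t_0$. By Proposition 5 the solutions agree there. By continuity they therefore agree on all of $[0,T]$. ∎

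## 6. Decay

Let $(\rho,u)$ be the global solution and put $m=\rho u$. We decrease $\varepsilon_0$ one last time in the next lemma, independently of $\sigma_1$ and $\sigma$.

**Lemma 6 (smoothing).** *For $t>\tau\ge0$ we have $(t-\tau)D(t)\lesssim N(\tau)$.*

*Proof.* Proposition 4 applies from any initial time, so we may take $\tau=0$. Fix $T<\infty$ and put
$$
W=\|tu\|_{\widetilde L^\infty B^{n+1}}+\|ta\|_{\widetilde L^\infty B^n}.
$$
We first check that $W$ is finite. By (4.2), $tu=\mathcal JF$ with $(\mathrm{Id}-L\mathcal J)F=u+tH$. The right side lies in $\widetilde L^\infty B^{n-1}$. By (2.3) and (4.3), the Neumann series for $F$ converges in that space too. Hence $W<\infty$.

By (4.4), $\|t(f,g)\|_{\widetilde L^\infty B^{n-1}}\lesssim XW$. Summing (3.3) therefore gives
$$
\|tw\|_{\widetilde L^\infty B^{n+1}}\lesssim N(0)+XW .
$$
The function $ta$ solves (4.5) with zero datum and right side $a-t\operatorname{div}w$. By (2.5), $\|ta\|_{\widetilde L^\infty B^n}\lesssim N(0)+XW$. Since $u=w+E$, we get $W\lesssim N(0)+XW$, and so $W\lesssim N(0)$. ∎

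Now assume the hypothesis of Theorem 2, and let constants depend on $\sigma_1$ and $\sigma$. Put
$$
Y=N+\|(E,m)\|_{B^{\sigma_1}_\infty},\qquad \gamma=\frac{n+1-\sigma_1}2>1,
$$
$$
I_\sigma=Y^{1-\theta}D^\theta,\quad\text{where }\ \theta=\frac{\sigma-\sigma_1}{2\gamma}.
$$
Write $f^\ell=\sum_{j\le0}\Delta_jf$ and $f^h=f-f^\ell$. Since $\sigma_1<n-1$, the high-frequency part of $Y$ is $\lesssim N$. The hypothesis of Theorem 2 thus says that $Y(0)<\infty$.

**Lemma 7 (interpolation).** *Whenever $Y$ and $D$ are finite,*
$$
\begin{aligned}
\|E\|_\sigma&\lesssim I_\sigma &&(\sigma_1<\sigma\le n+1),\\
\|m\|_\sigma&\lesssim I_\sigma &&(\sigma_1<\sigma\le n),\\
\|u\|_\sigma&\lesssim I_\sigma &&(\max\{\sigma_0,\sigma_1\}<\sigma\le n+1).
\end{aligned}
$$

*Proof.* Let $\sigma_1<\sigma\le n+1$. Since $N\lesssim1$,
$$
\|au\|_{n-1}\lesssim\|a\|_n\le\min\{Y,D\}\le I_\sigma .\tag{6.1}
$$
Put $\tilde u=u+(au)^\ell=m-(au)^h$. These two expressions and (6.1) give $\|(E,\tilde u)\|_{n+1}\lesssim D$ and $\|(E,\tilde u)\|_{B^{\sigma_1}_\infty}\lesssim Y$. By interpolation, $\|(E,\tilde u)\|_\sigma\lesssim I_\sigma$.

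Using (6.1) again, we obtain the bound for $u$ when $\sigma\ge n-1$, and for $m$ when $\sigma\le n-1$. The remaining cases follow because $\|m\|_\sigma\approx\|u\|_\sigma$ for $\sigma_0<\sigma\le n$, by (2.2). ∎

**Lemma 8.** *$Y$ is bounded on $\mathbb R_+$.*

*Proof.* By (1.1) and (2.1), the pair $(E,m)$ solves (3.1) with $f=0$ and $g=\operatorname{div}\Gamma-\mathcal A(au)$, where
$$
\Gamma=\kappa\Sigma-m\otimes u+(S_\rho-\bar S)u-\big(P(\rho)-P(1)-a\big)\mathrm{Id}.
$$
Put $s=\sigma_1+1\in[\sigma_0,n)$. Since $au=(a/\rho)m$, (2.2) gives
$$
\|(\Gamma,au)\|_{B^s_\infty}\lesssim R:=\|(E,m)\|_{B^s_\infty}\|(E,u,a)\|_n+\|a\|_{B^s_\infty}D .\tag{6.2}
$$
Use (3.2) for $j\le0$, and $N(t)\lesssim N(0)$ for $j>0$. This gives
$$
Y(t)\lesssim Y(0)+\int_0^tR\,d\tau .\tag{6.3}
$$

Suppose for the moment that $R$ is locally integrable, so that $Y$ is locally bounded. We have $\|a\|_{B^s_\infty}\lesssim Y$, because $\sigma_1-1<s<n$. Lemma 7 and (6.1) then give
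$$
R\lesssim I_sI_n+YD=2YD .
$$
Since $D\in L^1(\mathbb R_+)$, Gronwall's inequality bounds $Y$.

To check local integrability, we argue by induction on $\lceil n-1-\sigma_1\rceil$. Theorem 1 gives $(E,u,m)\in L^2_{\rm loc}(B^{n-1}\cap B^n)$ and $a\in L^\infty(B^{n-2}\cap B^n)$. This suffices if $s\ge n-1$. If $s<n-1$, the hypothesis of Theorem 2 also holds with $s$ in place of $\sigma_1$. The lemma for that index gives $(E,m,a)\in L^\infty B^s_\infty$, so again $R\in L^1_{\rm loc}$. ∎

**Proof of Theorem 2.** Constants may now depend on $Y(0)$. Lemmas 7 and 8 and (6.1) give $N\lesssim I_{n-1}\lesssim D^{1-1/\gamma}$. By Lemma 6,
$$
D(2t)\lesssim t^{-1}N(t)\lesssim t^{-1}D(t)^{1-1/\gamma}.
$$
Hence $\Psi(t)=t^\gamma D(t)$ satisfies
$$
\Psi(2t)\le C\,\Psi(t)^{1-1/\gamma}.
$$
The number $\Psi_T=\sup_{0<t\le T}\Psi(t)$ is finite, by Lemma 6 and $\gamma>1$. The recursion gives $\Psi_T\le C\Psi_T^{1-1/\gamma}$, so $\Psi_T\le C^\gamma$ for every $T$.

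Thus $D\lesssim t^{-\gamma}$ and $I_\sigma\lesssim t^{-(\sigma-\sigma_1)/2}$. Lemma 7 and $\|a\|_\sigma\approx\|E\|_{\sigma+1}$ give all three estimates. ∎

**Remark 9.** One cannot replace "max" by "min" in Theorem 2. Let $\sigma_0<\sigma_1<n-1$ and $\rho_0=1$. Take a small divergence-free $u_0\in B^{n-1}\cap B^{\sigma_1}_\infty$ that is not in $B^{\sigma_1}$. Then
$$
\mathcal Pm(t)-u_0=\int_0^t\mathcal P(\operatorname{div}\Gamma+\mathcal Au)\,d\tau .
$$
By Lemma 8 and (6.2), which also holds with $s=\sigma_1$, both $\Gamma$ and $u$ lie in $L^1_{\rm loc}B^{\sigma_1}_\infty$. So the low-frequency part of $\mathcal Pm(t)-u_0$ lies in $B^{\sigma_1-1}_\infty$. As this difference also lies in $B^{n-1}$, it belongs to $B^{\sigma_1}$. Hence $\|u(t)\|_{\sigma_1}\approx\|m(t)\|_{\sigma_1}=\infty$ for every $t$.
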